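\documentclass[onecolumn,prd,aps,tightenlines,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\dd{\mathrm{d}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\TT}{\mathrm{TT}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title{Post-Newtonian orbital parameters for black hole puncture data\\
including the initial transient}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Analytical prescriptions for low-eccentricity puncture data identify the
Bowen-York positions and momenta with those of a post-Newtonian (PN)
inspiral. Conformally flat data lack the transverse-traceless field of that
inspiral, and the orbit changes while this field builds up. We compute the
change in closed form through 3PN order for arbitrary mass ratio. With total
mass $M$, symmetric mass ratio $\nu$, separation $R$ and $u=M/R$, the radial
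momentum required for a non-eccentric inspiral is $-12\nu^2u^3M$ at leading
order, instead of the customary $-\frac{64}{5}\nu^2u^3M$. The tangential
momentum has to be changed by the fraction
$\nu u^3(\frac{227}{256}\pi^2-\frac{485}{32}-\frac{83}{32}\nu-\frac18\nu^2)$.
Prescriptions that omit these terms leave an eccentricity of 2.5PN order,
however accurate their Hamiltonian and flux. Including them postpones the
two-body error to 3.5PN order. The relaxation of each individual puncture adds
terms proportional to constants of an isolated black hole, which we identify
and estimate but do not compute. For three published simulations with
effective-one-body parameters at $R=10M$ and $11M$ the omitted terms amount to
$e=0.0027$, $0.0032$ and $0.0022$, where $0.003$, $0.003$ and $0.0025$ were
measured.
\end{abstract}

\maketitle

\section{Introduction}

Gravitational radiation circularizes a black hole binary long before it
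merges, so most numerical simulations aim at a non-eccentric inspiral. For
puncture data \cite{BY,BB} this requires a choice of the tangential and radial
momenta $P_t$ and $P_R$ at a given separation $R$. The choice can be refined by
trial evolutions \cite{Pfeiffer,Purrer,Habib}, but each trial is expensive, and
an accurate analytical prescription is desirable.

Such prescriptions come from post-Newtonian (PN) theory in the ADMTT gauge. A
3PN formula for $P_t$ was given in \cite{Bruegmann}, and both momenta were
extracted from PN evolutions in \cite{Husa}. Walther, Br\"ugmann and M\"uller
\cite{WBM} adapted the adiabatic algorithm of \cite{BCD} to Taylor-expanded and
effective-one-body (EOB) Hamiltonians and obtained eccentricities of
$0.002$--$0.004$ without spin at $R\geq10M$. Explicit formulas followed at 3PN
\cite{Healy} and 3.5PN order \cite{RamosBuades,Ciarfella}. The most recent of
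these include the Kerr limit and reach $e\sim10^{-3}$. Within the EOB equations
themselves, post-adiabatic initial conditions now give $e<10^{-7}$
\cite{Gamba}.

All of these prescriptions for punctures share one step: the PN position and
momentum are used unchanged as Bowen-York parameters. Ref.~\cite{WBM} pointed
out that it is not understood why this should work. Puncture data are
conformally flat, whereas the PN metric has a transverse-traceless (TT) part at
2PN order. One response is to add that part to the data \cite{Tichy,Kelly}.
Another is to study the resulting ``junk'' radiation, as has been done for a
single boosted hole \cite{GKP} and for its effect on masses and spins
\cite{Higginbotham}. To our knowledge its effect on the orbital parameters has
not been calculated.

In this paper we carry out that calculation. A 2PN force is missing for about
one light-crossing time, which gives the orbit an impulse of 2.5PN order. This
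is the order of $P_R$ itself, so the leading coefficient of $P_R$ changes. The
next term changes the 3PN coefficient of $P_t$. The mechanism is the analogue
of the initial jolt of a particle that is suddenly coupled to a bath of
oscillators \cite{HPZ}. The derivation is a PN expansion with regularized point
masses and has the usual status of such expansions. No new simulations are
reported.

In Section~\ref{sec:eom} we locate puncture data in the ADM phase space and
derive the map from puncture parameters to PN parameters.
Section~\ref{sec:alg} gives the initial data algorithm.
Section~\ref{sec:res} compares it with published simulations and discusses
spin. The integrals are evaluated in the Appendix.

We set $G=c=1$, $M=m_1+m_2$, $X_a=m_a/M$, $\nu=X_1X_2$, $\mu=\nu M$ and
$u=M/R$. A shift is of $n$PN order if it changes positions or momenta by a
fraction $O(u^n)$.

\section{Post-Newtonian equations of motion for puncture data}
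\label{sec:eom}

\subsection{Hamiltonian}

In the ADMTT gauge the spatial metric is $\psi^4\delta_{ij}+h_{ij}$ with $h$
transverse and traceless, and the field momentum is trace free. The independent
variables are the particle variables $z=(\bs x_a,\bs p_a)$, the field $h$, and
the TT part $\Pi$ of the field momentum. The symplectic potential is
$\sum\bs p_a\cdot\dd\bs x_a+\frac1{16\pi}\int\Pi\,\dd h$. The Hamiltonian is
\cite{JS98}
\begin{equation}
H=H_{\rm m}(z)+\frac{1}{16\pi}\int\Big[\frac14(\partial_kh_{ij})^2+\Pi^2-b\,\Pi\Big]
-\frac12\int h\,T+H_{\rm rest},
\label{eq:H}
\end{equation}
where tensor indices are contracted and integrals are over space. The sources
are
\begin{align}
T_{ij}&=\sum_a\frac{p_{ai}p_{aj}}{m_a}\delta_a+\frac{1}{4\pi}\partial_iU\partial_jU,
& U&=\sum_a\frac{m_a}{r_a},\\
b_{ij}&=(4U\tilde\Pi_{ij})^{\TT},
& \tilde\Pi_{ij}&=\sum_a\Big[4p_{a(i}\partial_{j)}\frac1{r_a}
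-\frac12\partial_i\partial_j(\bs p_a\cdot\nabla r_a)\Big]^{\rm trace\ free},
\end{align}
with $r_a=|\bs x-\bs x_a|$. The tensor $\tilde\Pi$ is minus the Bowen-York
tensor. The terms in $H_{\rm rest}$ contain $h$ or $\Pi$ and are at least one
PN order smaller than those displayed. The field equations are
\begin{equation}
\dot h=2\Pi-b,\qquad \dot\Pi=\tfrac12\nabla^2h+8\pi T^{\TT}.
\label{eq:field}
\end{equation}
For a binary that has always been orbiting, their leading near-zone solution is
$h_{\rm s}=16\pi T^{\TT}/k^2$ in Fourier space, with
$\Pi_{\rm s}=\frac12(\dot h_{\rm s}+b)$.

We write $b=16\pi B^{\TT}/k^2$ and define a scalar product of sources,
\begin{equation}
\ip{A}{A'}=\frac4\pi\,{\rm Pf}\!\int_0^\infty\frac{\dd k}{k^2}\,
{\rm Re}\,\overline{\Lambda(A,A'^*)},\qquad
\Lambda(A,A')=A^{\TT}_{ij}A'^{\TT}_{ij}.
\label{eq:ip}
\end{equation}
The bar is the average over the directions of $\bs k$. The symbol Pf means that
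the value at $k=0$ is subtracted from the angular average and that power
divergences at large $k$ are dropped. No logarithmic divergences occur. With
this normalization $\frac1{32\pi}\int h_{\rm s}b=\ip TB$.

It is convenient to describe a small shift of $z$ by a one-form
$\mathcal A=\mathcal A_x\dd x+\mathcal A_p\dd p$, according to
\begin{equation}
\delta p=\mathcal A_x,\qquad \delta x=-\mathcal A_p.
\label{eq:shift}
\end{equation}
This rule holds in any canonical coordinates. We use the center-of-mass frame
and the coordinates $(R,\varphi,P_R,L)$, with $L=RP_t$. The radial and
tangential unit vectors are $\bs n$ and $\bs\lambda$, and
$N=\bs n\bs\lambda+\bs\lambda\bs n$.

\subsection{Radiation reaction and the standard 3PN variables}

Eliminating the field from (\ref{eq:H}) gives the usual PN dynamics. Two
features of this step matter here.

First, the 2.5PN reaction in the ADMTT gauge is generated by \cite{JS97}
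\begin{equation}
H_{2.5}=\tfrac15\,\dddot Q_{ij}(t)\,\ddot Q_{ij}(z),\qquad
\ddot Q=2\mu\,(\bs v\bs v-u\,\bs n\bs n)^{\rm trace\ free},\qquad \bs v=\bs p/\mu,
\label{eq:H25}
\end{equation}
where $\dddot Q$ is treated as a given function of time. Since $H_{2.5}$
depends on the momentum, it contributes to $\dot R$. The reaction force of
\cite{BCD} does not, because it refers to different phase-space coordinates.

Second, the 3PN action contains the term
$\frac1{64\pi}\int(\dot h_{\rm s}+b)^2=\frac12\ip{\dot T+B}{\dot T+B}$, which
depends on $\dot z$. The ordinary 3PN Hamiltonian is obtained only after the
shift of Ref.~\cite{DJS00}, Eq.~(2.16), whose one-form is the derivative of
this term with respect to $\dot z$,
\begin{equation}
\gamma=\ip{\dot T+B}{\dd T}.
\label{eq:gamma}
\end{equation}
The formulas in
\cite{Bruegmann,Husa,WBM,Healy,RamosBuades,Ciarfella} refer to the shifted
variables, which we call the standard variables.

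\subsection{Mapping puncture parameters to standard variables}

Puncture data are conformally flat and maximal, so they satisfy the ADMTT gauge
conditions exactly. They are a point of the phase space of (\ref{eq:H}), and no
coordinate transformation is needed on the initial slice. The gauge used for
the subsequent numerical evolution does not affect the physical orbit. The
field momentum of the data is $\psi^{-4}\tilde\Pi=(1-2U+\dots)\tilde\Pi$, so
\begin{equation}
h(0)=0,\qquad \Pi(0)=-\tfrac12b .
\label{eq:ic}
\end{equation}

Let $\eta$ be the difference between the solution of (\ref{eq:field}) with
these data and the retarded solution for an eternal binary. It is a free wave,
and the momenta of the two solutions differ by $\dot\eta/2$. Duhamel's formula
gives
\begin{equation}
\eta(\bs k,t)=-16\pi\int_{-\infty}^0\dd t'\,T^{\TT}(t')\frac{\sin k(t-t')}{k}
-2b(0)\frac{\sin kt}{k}.
\label{eq:eta}
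\end{equation}
Half of the last term comes from $\Pi(0)$, and half from the absence of the
source $b$ at $t'<0$. The time dependence of $b$ contributes only at higher
order.

The particles therefore obey the usual PN equations with the additional
Hamiltonian
\begin{equation}
\Delta H(z,t)=-\frac12\int\eta\,T(z)-\frac1{32\pi}\int\dot\eta\,b(z),
\end{equation}
which acts for a time of order $R$. To first order in $\Delta H$, the later
motion is the unperturbed motion whose initial point is shifted by
$-\dd\mathcal K$, where $\mathcal K=\int_0^\infty\Delta H(z(t),t)\,\dd t$. The
differential acts on the initial point $z$ of the orbit $z(t)$ at fixed $\eta$.
We mark the quantities inside $\eta$ by a prime and set $z'=z$ after
differentiating.

The first term of (\ref{eq:eta}), coupled to $T$, contributes
\begin{equation}
\int_0^\infty\!\dd t\int_{-\infty}^0\!\dd t'\;\mathcal G\big(t-t';z(t),z'(t')\big),
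\qquad
\mathcal G(\tau)=\frac4\pi\int_0^\infty\dd k\,k f(k)\sin k\tau,
\label{eq:kernel}
\end{equation}
with $f={\rm Re}\,\overline{\Lambda(T,T'^*)}$. The explicit source
(\ref{eq:TU}) shows that $f=f(0)+O(k^2)$, with a first odd term of order $k^3$.
Hence $\mathcal G=O(\tau^{-5})$, and the following moments converge:
\begin{equation}
\int_0^\infty\tau\,\mathcal G\,\dd\tau=2f(0),\qquad
\int_0^\infty\tau^2\mathcal G\,\dd\tau
=-\frac8\pi\int_0^\infty\frac{f-f(0)}{k^2}\,\dd k=-2\ip T{T'}.
\end{equation}
We expand the orbits in (\ref{eq:kernel}) to first order in $t$ and $t'$. At
fixed $\tau=t-t'$, the integrals of $1$, $t$ and $t'$ are $\tau$, $\tau^2/2$
and $-\tau^2/2$. Thus (\ref{eq:kernel}) equals
$2f(0)-\ip{\dot T}{T'}+\ip T{\dot T'}$. At $k=0$ the trace-free part of $T$ is
$\ddot Q/2$, and the angular average of the TT projector is $2/5$ times the
trace-free projector. This gives $2f(0)=\frac15\ddot Q_{ij}\ddot Q'_{ij}$.

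The second term of (\ref{eq:eta}) has the time integral $-2b'/k^2$ and
contributes $2\ip T{B'}$. The coupling to $\dot\eta$ is a total time derivative
at leading order. Since $\eta(0)=-h'_{\rm s}$, it contributes $-\ip B{T'}$.
Altogether,
\begin{equation}
\mathcal K=\tfrac15\ddot Q_{ij}\ddot Q'_{ij}+\ip T{\dot T'}-\ip{\dot T}{T'}
+2\ip T{B'}-\ip B{T'}.
\end{equation}
Adding (\ref{eq:gamma}) to $-\dd\mathcal K$, we obtain the map from puncture
parameters to the standard variables of the resulting PN orbit,
\begin{equation}
\boxed{\;\mathcal A=-\tfrac1{10}\,\dd\big(\ddot Q_{ij}\ddot Q_{ij}\big)
+\ip T{\dd\dot T}+\ip T{\dd B}-\ip B{\dd T}\;}
\label{eq:map}
\end{equation}
Here $\dot T$ is the function of $z$ given by the Newtonian equations of
motion. The first term is of 2.5PN order and the others are of 3PN order. The
map holds for any eccentricity.

The neglected terms are of 3.5PN order or higher. Those in $H_{\rm rest}$ are
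at most 3PN energies, and their transient parts act for a time $R$, which is a
fraction $u^{1/2}$ of the orbital time. The next terms in the expansion in $t$
and $t'$ carry one more factor $u^{1/2}$. Terms of second order in the
transient are smaller still.

\subsection{Single-hole terms}
\label{sec:single}

The finite part in (\ref{eq:ip}) discards power divergences of the self terms.
For black holes these are cut off at $r_a\sim m_a$. What replaces them follows
from the usual matching argument \cite{Damour83}.

In the region $m_a\ll r_a\ll R$, the exact data and the point-mass data solve
the same constraints with the same free data and momenta. They can differ only
by multipoles attached to the hole. A monopole redefines the mass. Since $\psi$
is even in the momenta, a dipole at 3PN order must be a momentum-independent
multiple of $m_a^3\nabla U$. It vanishes, because for $\bs p_a=0$ dimensional
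regularization reproduces the Brill-Lindquist solution \cite{DJS01}. The
leading difference is then a quadrupole of size $m_a^3v_a^2$, where
$v_a=|\bs p_a|/m_a$. It starts from rest and decays in a time of order $m_a$,
so the impulse of its direct force lies beyond 3PN order. It affects the mass
and the center of mass of the hole only quadratically, through the energy and
momentum of the burst that it emits.

We take $m_a$ to be the horizon masses after this burst. By parity, an isolated
puncture radiates an energy and a momentum
\begin{equation}
E_a=\epsilon_E\,m_av_a^4,\qquad \bs P^{\rm rad}_a=\epsilon_P\,v_a^4\,\bs p_a,
\end{equation}
where $\epsilon_E$ and $\epsilon_P$ are pure numbers, independent of the
binary. A perturbative evolution gave $\epsilon_E=0.041$ \cite{GKP}. That
calculation used a different inner boundary condition, so we use the value only
as an estimate.

On a circular orbit $v_1=X_2u^{1/2}$ and $v_2=X_1u^{1/2}$. The momentum loss
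changes the relative velocity by the fraction
\begin{equation}
\delta v/v=-\epsilon_P(X_1^5+X_2^5)u^2=-\epsilon_P(1-5\nu+5\nu^2)u^2.
\label{eq:epsP}
\end{equation}
The burst also attracts the companion. A null particle of energy $E$ at
distance $r$ from a slowly moving mass $m$ has the interaction energy $-2mE/r$.
If it leaves the other hole at an angle $\theta$ to the line of centers, the
impulse along that line is
\begin{equation}
2mE\int_0^\infty\frac{(R-t\cos\theta)\,\dd t}{(R^2-2Rt\cos\theta+t^2)^{3/2}}
=\frac{2mE}{R},
\end{equation}
independently of $\theta$. The transverse impulses cancel by the symmetry of
the burst. The relative momentum $X_2\bs p_1-X_1\bs p_2$ therefore changes by
\begin{equation}
\delta P_R=-2\mu(E_1+E_2)/R=-2\epsilon_E(1-3\nu)\nu^2u^3M .
\label{eq:epsE}
\end{equation}
We denote by $O(\epsilon)$ the further terms proportional to the energy and
momentum of these bursts. They begin at 3PN order.

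\section{Algorithm for quasi-circular initial data}
\label{sec:alg}

We require the shifted parameters to lie on the non-eccentric inspiral of the
PN equations. In standard variables that inspiral has $L=L_{\rm c}(R)$, where
\cite{Bruegmann}
\begin{equation}
\frac{L_{\rm c}}{R}=\mu u^{1/2}\Big[1+2u+\frac{42-43\nu}{16}u^2
+\frac{480+(163\pi^2-4556)\nu+104\nu^2}{128}u^3\Big],
\label{eq:Lc}
\end{equation}
and it shrinks at the rate $\dot R=-\frac{64}5\nu u^3$.

Reflection in $\bs\lambda$ at $P_R=0$ leaves $T$ invariant and reverses
$\dot T$ and $B$. The 3PN part of (\ref{eq:map}) consequently shifts only $R$
and $L$. The 2.5PN part is rotationally invariant and even in $P_R$, so it
shifts only $P_R$ and the irrelevant angle $\varphi$. The two momenta can be
determined separately.

In the first step we determine $P_R$. On a circular orbit
$\dddot Q=-4\mu v^3N/R$ and $\partial\ddot Q/\partial P_R=2vN$. Then
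(\ref{eq:H25}) gives
\begin{equation}
\dot R=\frac{P_R}{\mu}+\frac{\partial H_{2.5}}{\partial P_R}
=\frac{P_R}{\mu}-\frac{16}5\nu u^3,
\end{equation}
so the ADMTT momentum of the inspiral is $-\frac{48}5\nu^2u^3M$. For the
transient we use
\begin{equation}
\ddot Q_{ij}\ddot Q_{ij}=4\mu^2\big[v^4+u^2-2u(\bs n\cdot\bs v)^2-\tfrac13(v^2-u)^2\big].
\end{equation}
Differentiating at fixed $L$ and then setting $v^2=u$, we find the outward kick
\begin{equation}
\delta P_R=-\tfrac1{10}\partial_R(\ddot Q_{ij}\ddot Q_{ij})=\tfrac{12}5\nu^2u^3M .
\end{equation}
The puncture parameter must therefore be
$-(\frac{48}5+\frac{12}5)\nu^2u^3M=-12\nu^2u^3M$. The prescriptions of
\cite{Husa,WBM,Healy,RamosBuades,Ciarfella} use
$\dot R=\partial H/\partial P_R$ with the conservative Hamiltonian and no kick,
which gives $-\frac{64}5\nu^2u^3M$.

In the second step we determine $P_t$. We use units $M=R=1$, so that the
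Newtonian velocity and frequency equal one, and we remove a factor $\nu$ from
$T$ and $B$. On the circular orbit $\dot T=T_\varphi\equiv\partial_\varphi T$.
The source $B$ is linear in $\bs v$, and we call its values for
$\bs v=\bs\lambda$ and $\bs v=\bs n$ respectively $B_\lambda$ and $B_n$. With
the point-source factor $K$ of Eq.~(\ref{eq:sources}),
\begin{equation}
\mu\,\partial_{P_R}T=KN,\qquad \mu\,\partial_{P_R}B=B_n,\qquad
\mu\,\partial_{P_R}\dot T=\partial_RT+\partial_\varphi(KN).
\end{equation}
The product (\ref{eq:ip}) is rotationally invariant, so $\partial_\varphi$ can
be moved from one argument to the other with a change of sign.
Equations~(\ref{eq:shift}) and (\ref{eq:map}) give
\begin{align}
\frac{\delta L}{L}&=-\nu u^3\,\ip{T_\varphi+2B_\lambda}{T_\varphi},\\
\frac{\delta R}{R}&=\nu u^3\Big[\ip{T_\varphi+B_\lambda}{KN}
-\tfrac12\partial_R\ip TT-\ip T{B_n}\Big],
\end{align}
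where the powers of $u$ have been restored. The five products are evaluated in
the Appendix:
\begin{equation}
\begin{aligned}
\ip{T_\varphi}{T_\varphi}&=-\frac{13}8-\frac{\pi^2}{128}
+\Big(\frac{15\pi^2}{64}-\frac{17}4\Big)\nu-\frac{\nu^2}8,\\
\ip{B_\lambda}{T_\varphi}&=\frac{309\pi^2}{512}-\frac{905}{96}
+\Big(\frac{13}{16}-\frac{15\pi^2}{128}\Big)\nu,\\
\ip{T_\varphi+B_\lambda}{KN}&=\frac{65+23\nu}{24},\\
\partial_R\ip TT&=\frac76-\frac{\pi^2}{16}+\frac{15}8\nu,\\
\ip T{B_n}&=\frac{21\pi^2}{32}-\frac{409}{48}-\frac{\nu}{24}.
\end{aligned}
\label{eq:five}
\end{equation}
Hence
\begin{equation}
\frac{\delta L}{L}=\nu u^3\Big(\frac{983}{48}-\frac{307\pi^2}{256}
+\frac{21}8\nu+\frac{\nu^2}8\Big),\qquad
\frac{\delta R}{R}=\nu u^3\Big(\frac{511}{48}-\frac{5\pi^2}8+\frac\nu{16}\Big).
\end{equation}
The condition $L+\delta L=L_{\rm c}(R+\delta R)$, with
$L_{\rm c}\propto R^{1/2}$ at leading order, yields
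$L=L_{\rm c}(R)\,[1+\frac12\delta R/R-\delta L/L]$.

The algorithm is thus to compute $P_t$ and $P_R$ by any of the existing 3PN or
3.5PN prescriptions and to add
\begin{equation}
\boxed{\;\Delta P_t=\mathcal C(\nu)\,\nu^2u^{7/2}M,\qquad
\Delta P_R=\tfrac45\,\nu^2u^3M\;}
\label{eq:corr}
\end{equation}
with
\begin{equation}
\mathcal C(\nu)=\frac{227\pi^2}{256}-\frac{485}{32}-\frac{83}{32}\nu-\frac{\nu^2}{8}
\approx-6.405-2.594\,\nu-0.125\,\nu^2 .
\end{equation}
If we also compensate the single-hole terms (\ref{eq:epsP}) and
(\ref{eq:epsE}), the fully expanded parameters are
\begin{align}
P_t&=\mu u^{1/2}\Big\{1+2u+\Big[\frac{42-43\nu}{16}
+\epsilon_P(1-5\nu+5\nu^2)\Big]u^2\nonumber\\
&\qquad\qquad+\Big[\frac{15}4+\Big(\frac{553\pi^2}{256}-\frac{203}4\Big)\nu
-\frac{57}{32}\nu^2-\frac{\nu^3}8+O(\epsilon)\Big]u^3+O(u^{7/2})\Big\},
\label{eq:Pt}\\
P_R&=-\nu^2u^3M\,\big[12-2\epsilon_E(1-3\nu)+O(u)\big].
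\label{eq:PR}
\end{align}
For equal masses the two-body 3PN coefficient of $P_t$ changes from $-1.956$ to
$-3.721$.

\section{Results}
\label{sec:res}

\subsection{Results for different mass ratios and vanishing spin}

Small errors in the momenta produce, at leading order, the eccentricity
$e^2=(2\Delta P_t/P_t)^2+(\Delta P_R/P_t)^2$. A prescription that omits
(\ref{eq:corr}) therefore leaves
\begin{equation}
e_0=\nu u^{5/2}\sqrt{\tfrac{16}{25}+4\,\mathcal C^2u}\,,
\label{eq:e0}
\end{equation}
apart from single-hole terms. The radial part $\frac45\nu u^{5/2}$ cannot be
removed by tuning $P_t$, and the single-hole term in (\ref{eq:PR}) only
increases it. Higher PN orders in the Hamiltonian and flux do not remove it
either. This is in line with the finding of \cite{RamosBuades} that higher
orders in $P_R$ bring little improvement. With (\ref{eq:corr}), the two-body
contribution to the eccentricity is $O(u^{7/2})$.

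The term with $\epsilon_P$ is formally of 2PN order and would dominate at very
large separation, unless $\epsilon_P$ is measured once in a single-hole
evolution. At the separations used in practice it is suppressed by $v_a^4$ and
by the weakness of the burst. For equal masses at $R=11M$ we have
$v_a\approx0.18$. The inequality $|\bs P_a^{\rm rad}|\le E_a$ limits the
fractional change of $P_t$ to $\epsilon_Ev_a^3\approx2\times10^{-4}$, and the
change is $4\times10^{-5}$ if $\epsilon_P\sim\epsilon_E$. The two-body term is
$1.3\times10^{-3}$. In $P_R$ the single-hole term is between $3\%$ and $10\%$
of (\ref{eq:corr}). For very unequal masses the two-body terms vanish with
$\nu$, and the $\epsilon_P$ term takes over.

\begin{table}[ht]
\begin{ruledtabular}
\begin{tabular}{cccccc}
Mass ratio & $R/M$ & $\Delta P_t/10^{-4}M$ & $\Delta P_R/10^{-5}M$
& $e_0$ & measured $e$ \cite{WBM}\\
\hline
1:1 & 11 & $-1.00$ & 3.8 & 0.0027 & 0.003\\
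2:1 & 10 & $-1.09$ & 4.0 & 0.0032 & 0.003\\
4:1 & 10 & $-0.55$ & 2.0 & 0.0022 & 0.0025\\
1:1 & 7 & $-4.9$ & 14.6 & 0.010 & 0.005\\
\end{tabular}
\end{ruledtabular}
\caption{The corrections (\ref{eq:corr}) and the eccentricity (\ref{eq:e0})
caused by omitting them. The last column lists the published eccentricities of
the non-spinning simulations with EOB parameters, whose quoted uncertainty is
$\pm0.001$.}
\label{tab:comp}
\end{table}

Table~\ref{tab:comp} compares (\ref{eq:e0}) with all non-spinning EOB
configurations of \cite{WBM}. No parameter is fitted. At $R\ge10M$ the values
agree within the measurement error. At $R=7M$ the leading-order formula is too
large by a factor of two.

The Taylor-Hamiltonian runs of \cite{WBM} give an indication of the sign. For
mass ratios 1:1 and 2:1 their $P_t$ is smaller than the EOB value and they have
the smaller eccentricity. For 4:1 their $P_t$ is larger and they have the
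larger eccentricity. In each case the smaller $P_t$ is favored, as
$\mathcal C<0$ requires, although the differences are comparable to the error
bars.

This is a consistency check and does not verify the coefficient. At
$R\approx10M$, terms of 4PN order are as large as (\ref{eq:corr}). For example,
at $R=11M$ and equal masses the Taylor and EOB values of $P_t/M$ in \cite{WBM}
are $0.090110$ and $0.090266$, although they are equivalent at 3PN order.
Adding (\ref{eq:corr}) to the EOB value gives $0.090166$, between the two. The
truncated series (\ref{eq:Pt}) with $\epsilon=0$ gives $0.090089$, below both,
and at this separation it need not do better than the uncorrected series. For
$R\approx10M$ we therefore suggest adding (\ref{eq:corr}) to resummed
parameters.

\subsection{Results for non-vanishing spin}

For black hole spins $|\bs S_a|\le m_a^2$, the two-body terms (\ref{eq:corr})
are unchanged through 3PN order. The leading spin term of $T$ is proportional
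to $p_{a(i}\varepsilon_{j)kl}S_{ak}\partial_l\delta_a/m_a$ \cite{SSH}. It has
relative size $S_a/(p_aR)=O(u^{1/2})$ and vanishes at $k=0$. It therefore does
not enter the first term of (\ref{eq:map}), and it enters the others at 3.5PN
order. The spin term of $B$ has the same relative size, and all other spin
terms are smaller.

The corrections can thus be added to the spin-dependent formulas of
\cite{Healy,RamosBuades,Ciarfella}. Spinning punctures have additional
single-hole terms, which can be important for large spins \cite{Higginbotham}.
We have not treated these, nor the radial oscillations forced by spin-spin
coupling in precessing binaries.

\section{Conclusions}

We derived the map (\ref{eq:map}) from puncture parameters to the PN orbit that
remains after the initial transient. It replaces the identification of the two
sets of parameters made in \cite{WBM} and in the later 3.5PN prescriptions.
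That identification already fails at the leading order of the radial momentum,
and it misses a 3PN term in the tangential momentum that is comparable to the
conservative one. The corrections (\ref{eq:corr}) are given in closed form for
all mass ratios and reduce the two-body eccentricity from $O(u^{5/2})$ to
$O(u^{7/2})$.

Three things remain open. The single-hole constant $\epsilon_P$ has not been
computed. The next order of the transient requires the nonlinear terms of the
Hamiltonian, and it may matter at $R\approx10M$. Finally, the corrected
parameters have not been evolved. A direct test would be to tune $P_R$ by
iteration at several large separations. Its ratio to the customary value should
approach $\frac{15}{16}-\frac5{32}\epsilon_E(1-3\nu)$ instead of one.

\appendix
\section{Evaluation of the integrals}

\subsection{Sources}

Let $\beta=\sqrt{\alpha(1-\alpha)}$ and
$\bs x_\alpha=\alpha\bs x_1+(1-\alpha)\bs x_2$. Feynman's parametrization gives
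the Fourier transforms
\begin{equation}
\frac1{r_1r_2}\to F=2\pi\!\int_0^1\!\dd\alpha\,
\frac{e^{-\beta kR-i\bs k\cdot\bs x_\alpha}}{\beta k},\qquad
\frac{r_1}{r_2}\to\tilde F=-2\pi\!\int_0^1\!\dd\alpha\,(1-\alpha)
\frac{1+\beta kR}{(\beta k)^3}\,e^{-\beta kR-i\bs k\cdot\bs x_\alpha}.
\end{equation}
The integral for $\tilde F$ converges after the differentiations below. Terms
proportional to $\delta_{ij}$ or $k_i$ have no TT part and are dropped. The
same holds for the one-body terms of $\partial_iU\partial_jU$ and
$U\tilde\Pi$. The potential part of $T$ is
\begin{equation}
\frac{m_1m_2}{2\pi}\,\partial_{1(i}\partial_{2j)}F
=-\frac{m_1m_2}{R}\,n_in_j\int_0^1\dd\alpha\,(1+\beta kR)\,
e^{-\beta kR-i\bs k\cdot\bs x_\alpha}.
\label{eq:TU}
\end{equation}
With $\bs p=\bs p_1$, the part of $b$ proportional to $m_2$ is
\begin{align}
&m_2\big[-16p_{(i}\partial_{1j)}F
+2\partial_{1i}\partial_{1j}(\bs p\cdot\nabla_1)\tilde F\big]\nonumber\\
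&\quad=4\pi m_2\int_0^1\dd\alpha\,e^{-\beta kR-i\bs k\cdot\bs x_\alpha}
\Big\{2(3+\alpha)p_{(i}n_{j)}
+\big[(1-\alpha)(1+\beta kR)\,\bs p\cdot\bs n+i\beta^2R\,\bs k\cdot\bs p\big]n_in_j\Big\}.
\end{align}
The other part follows from $m_2\to m_1$, $\alpha\to1-\alpha$,
$\bs n\to-\bs n$ and $\bs p\to-\bs p$ in the coefficients.

Now set $M=R=1$ and remove the factor $\nu$. Define $\Delta=X_2-X_1$, so that
$\Delta^2=1-4\nu$, and
\begin{equation}
\zeta=\alpha-\tfrac12,\quad \xi=\zeta+\tfrac12\Delta,\quad
w=\bs k\cdot\bs n/k,\quad s^2=1-w^2,\quad \kappa=\bs k\cdot\bs\lambda .
\end{equation}
Let $E[g]=\int_0^1\dd\alpha\,g\,e^{-\beta k-ikw\xi}$. Let $K[g]$ be the same
expression with $\dd\alpha$ replaced by point weights $X_1$ at $\alpha=0$ and
$X_2$ at $\alpha=1$. With $K=K[1]$ and $W=E[1+\beta k]$ the sources are
\begin{equation}
\begin{aligned}
T&=K\bs\lambda\bs\lambda-W\bs n\bs n, & T_\varphi&=-KN+Z+Y,\\
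Z&=-i\kappa K[\xi]\bs\lambda\bs\lambda, &
Y&=E\big[(1+\beta k)(-N+i\kappa\xi\,\bs n\bs n)\big],\\
B_\lambda&=\tfrac14k^2E\big[(\tfrac72+\Delta\zeta)N+i\Delta\beta^2\kappa\,\bs n\bs n\big], &
B_n&=\tfrac18k^2E[15-2\Delta\zeta+\beta k]\,\bs n\bs n .
\end{aligned}
\label{eq:sources}
\end{equation}
In $B_n$ we used $E[ikw\beta^2]=E[\zeta\beta k-2\zeta]$, which is an
integration by parts.

\subsection{Reduction to rational sums}

With $\hat\kappa=\kappa/k$, the averages over the azimuth of $\bs k$ around
$\bs n$ are
\begin{equation}
\begin{aligned}
\Lambda(\bs n\bs n,\bs n\bs n)&\to\tfrac12s^4, &
\hat\kappa^2\Lambda(\bs n\bs n,\bs n\bs n)&\to\tfrac14s^6,\\
\Lambda(\bs\lambda\bs\lambda,\bs n\bs n)&\to-\tfrac14s^4, &
\hat\kappa^2\Lambda(\bs\lambda\bs\lambda,\bs n\bs n)&\to\tfrac18s^4-\tfrac3{16}s^6,\\
\Lambda(\bs\lambda\bs\lambda,\bs\lambda\bs\lambda)&\to\tfrac12-\tfrac12s^2+\tfrac3{16}s^4, &
\hat\kappa^2\Lambda(\bs\lambda\bs\lambda,\bs\lambda\bs\lambda)&\to\tfrac14s^2-\tfrac38s^4+\tfrac5{32}s^6,\\
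\hat\kappa\Lambda(N,\bs n\bs n)&\to-\tfrac12ws^4, &
\hat\kappa\Lambda(N,\bs\lambda\bs\lambda)&\to-w(\tfrac12s^2-\tfrac38s^4),\\
\Lambda(N,N)&\to2s^2-s^4. &&
\end{aligned}
\end{equation}
A product of sources at $\alpha$ and $\alpha'$ contains the factor
$e^{-k(\beta+\beta')-ikwD}$, where $D=\alpha-\alpha'$. Define
$S_m=\overline{s^{2m}e^{-ikwD}}$. Odd powers of $w$ are removed by
\begin{equation}
\overline{iw\,s^{2m}e^{-ikwD}}=\frac{kD}{2m+2}S_{m+1}.
\label{eq:odd}
\end{equation}

Put $\alpha=\sin^2\theta$ and $\alpha'=\sin^2\theta'$, and let
$x=\sin(\theta-\theta')$, $c=\cos(\theta-\theta')$ and
$y=\sin(\theta+\theta')$. Then
\begin{equation}
\beta+\beta'=yc,\quad D=xy,\quad \beta\beta'=\tfrac14(y^2-x^2),\quad
\zeta\zeta'=\tfrac14(1-x^2-y^2).
\end{equation}
The basic integrals are $J_m^l=\int_0^\infty\dd k\,k^le^{-kyc}S_m$. We have
$J_m^0=(c/y)\,\overline{s^{2m}/(1-s^2x^2)}$, and the others follow by
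differentiating with respect to $\beta+\beta'$ at fixed $D$. With
$c_j=\overline{s^{2j}}=(2j)!!/(2j+1)!!$,
\begin{equation}
\begin{aligned}
J_m^0&=\frac cy\sum_{j\ge0}c_{m+j}x^{2j}, &
J_m^1&=\frac1{y^2}\sum_{j\ge0}\frac{m}{m+j}c_{m+j}x^{2j},\\
J_m^2&=\frac{2c}{y^3}\sum_{j\ge0}\frac{m(j+1)}{m+j}c_{m+j}x^{2j}, &
J_m^3&=\frac6{y^4}\sum_{j\ge0}\frac{m(m-1)(j+1)}{(m+j)(m+j-1)}c_{m+j}x^{2j}.
\end{aligned}
\label{eq:J}
\end{equation}
We need the combinations
\begin{align}
A_m&=J_m^0+\tfrac12ycJ_m^1,\qquad G_m=J_m^0+ycJ_m^1+\beta\beta'J_m^2,\\
H_m&={\rm Pf}\!\int\frac{\dd k}{k^2}(1+\beta k)(1+\beta'k)e^{-kyc}S_m
=\beta\beta'J_m^0-yc\,c_m-\frac{D^2J^0_{m+1}}{2m+2}.
\label{eq:Hm}
\end{align}
For the last equality, integrate by parts in $k$ and use (\ref{eq:odd}) to get
\[
H_m=(2\beta\beta'-y^2c^2)J_m^0-yc\beta\beta'J_m^1-D^2G_{m+1}/(2m+2).
\]
Inserting (\ref{eq:J}) and $c_j-c_{j-1}=-c_j/(2j)$ gives (\ref{eq:Hm}).

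For two extended sources let $\I=\frac4\pi\int\dd\alpha\,\dd\alpha'$. On
functions of $x^2$ and $y$ this is
\[
\I=\frac8\pi\int_0^1\frac{\dd y}{\sqrt{1-y^2}}\int_0^y\frac{\dd x}{c}\,(y^2-x^2).
\]
For a point source at $\alpha'=0$ let $\I_1=\frac4\pi\int\dd\alpha$. In that
case $y=x$, $\alpha=D=x^2$, $\beta=xc$ and $\xi'=-X_1$. With
$d_j=(2j-1)!!/(2j)!!$, $n=2j+1$ and $n_a=n+a$,
\begin{equation}
\I[cx^{2j}y^{2l-1}]=\frac{8d_{j+l+1}}{n\,n_2},\qquad
\I[\beta\beta'cx^{2j}y^{2l-1}]=\frac{8d_{j+l+2}}{n\,n_2n_4},\qquad
\I_1[cx^{2j-1}]=\frac{4d_{j+1}}{n}.
\end{equation}
Since $c_jd_j=1/(2j+1)$, every integral becomes the sum of a rational function
over odd $n\geq1$. The sums follow from partial fractions,
$\sum n^{-2}=\pi^2/8$ and $\sum(1/n-1/n_1)=\ln2$. They are listed in
Table~\ref{tab:sums}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.45}
\begin{ruledtabular}
\begin{tabular}{lll}
Integral & Sum over odd $n$ & Value\\
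\hline
$\I H_1$ & $-\frac12-\sum2/(n_2n_3n_4)$ & $\frac56-2\ln2$\\
$\I H_2$ & $-\frac59+\sum8/(nn_2n_4^2)$ & $\frac18\pi^2-\frac53$\\
$\I A_1$ & $\sum8/(nn_1n_2)$ & $8\ln2-4$\\
$\I A_2$ & $\sum8n_5/(nn_2^2n_4)$ & $\frac{26}3-\frac34\pi^2$\\
$\I G_2$ & $\sum8(n^2+15n+32)/(nn_2^2n_4^2)$ & $2$\\
$\I G_3$ & $\sum8n_3(n^2+21n+50)/(nn_2^2n_4^2n_6)$ & $11-\frac{15}{16}\pi^2$\\
$\I[y^2G_3]$ & $\sum8(n^2+21n+50)/(nn_2n_4^2n_6)$ & $\frac{112}9-\frac98\pi^2$\\
$\I[x^2G_3]$ & $\sum8(n^2+23n+72)/(n_2n_4^2n_6^2)$ & $\frac{19}8\pi^2-\frac{208}9$\\
$\I[x^2y^2G_3]$ & $\sum8(n^2+23n+72)/(n_2n_4n_5n_6^2)$ & $48\ln2+\frac{15}4\pi^2-70$\\
$t_1=\I[x^2y^2J_3^2]$ & $\sum48n_1/(n_2n_4^2n_6)$ & $\frac92\pi^2-44$\\
$t_2=\I[x^2ycJ_3^3]$ & $\sum576n_1/(n_2^2n_4^2n_6)$ & $312-\frac{63}2\pi^2$\\
$t_3=\I[x^2y^3cJ_3^3]$ & $\sum576n_1/(n_2n_3n_4^2n_6)$ & $800-384\ln2-54\pi^2$\\
$t_4=\I[x^2J_3^2]$ & $\sum48n_1n_3/(n_2^2n_4^2n_6)$ & $\frac{15}8\pi^2-18$\\
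$t_5=\I[y^2J_3^2]$ & $\sum48n_1n_3/(nn_2^2n_4n_6)$ & $\frac38\pi^2-2$\\
$t_6=\I[\beta\beta'ycJ_3^3]$ & $\sum576n_1/(nn_2^2n_4^2n_6)$ & $9\pi^2-88$\\
\hline
$\I_1H_1$ & $-\frac13-\sum1/(n_4n_5)$ & $\frac14-\ln2$\\
$\I_1H_2$ & $-\frac4{15}-\sum2/(3n_4n_6)$ & $-\frac13$\\
$\I_1G_2$ & $\sum4n_7/(nn_2n_4)$ & $3$\\
$\I_1G_3$ & $\sum4n_3n_{11}/(nn_2n_4n_6)$ & $\frac83$\\
$\I_1[x^2G_3]$ & $\sum4n_{11}/(n_2n_4n_6)$ & $1$\\
$\I_1[x^4G_3]$ & $\sum4n_{11}/(n_4n_5n_6)$ & $24\ln2-16$\\
$\I_1J_1^0$ & $\sum4/(nn_2)$ & $2$\\
$\I_1[x^2J_1^0]$ & $\sum4/(n_2n_3)$ & $4\ln2-2$\\
$\I_1J_2^0$ & $\sum4n_3/(nn_2n_4)$ & $\frac53$\\
$\I_1[x^2J_2^0]$ & $\sum4/(n_2n_4)$ & $\frac23$\\
$\I_1[x^2J_2^2]$ & $\sum16n_1/(nn_2n_4)$ & $4$\\
$\I_1[x^2J_3^2]$ & $\sum24n_1n_3/(nn_2n_4n_6)$ & $4$\\
$\I_1[x^4J_3^2]$ & $\sum24n_1/(n_2n_4n_6)$ & $2$\\
$\I_1[x^6J_3^2]$ & $\sum24n_1/(n_4n_5n_6)$ & $68-96\ln2$\\
\end{tabular}
\end{ruledtabular}
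\caption{The required integrals, with $n_a=n+a$.}
\label{tab:sums}
\end{table}

\subsection{The products}

For two extended sources, terms odd under
$(\alpha,\alpha')\to(1-\alpha,1-\alpha')$ drop out. We find
\begin{align}
\ip{W\bs n\bs n}{W\bs n\bs n}&=\tfrac12\I H_2=\tfrac1{16}\pi^2-\tfrac56,\\
\ip{W\bs n\bs n}{B_n}&=\tfrac1{16}\I[14A_2+G_2]=\tfrac{185}{24}-\tfrac{21}{32}\pi^2,\\
\ip YY&=\I\big[2H_1-H_2+\big(\tfrac1{12}x^2y^2+\tfrac1{16}(1-x^2-y^2+\Delta^2)\big)G_3\big]
\nonumber\\
&=\tfrac{13}{256}\pi^2-\tfrac{55}{48}+\Delta^2\big(\tfrac{11}{16}-\tfrac{15}{256}\pi^2\big),\\
\ip{B_\lambda}Y&=\tfrac14\I\!\int\!\dd k\,(1+\beta'k)e^{-kyc}
\Big\{-\tfrac72(2S_1-S_2)
+k^2S_3\big[\tfrac7{24}\zeta'D+\Delta^2(\tfrac1{24}\zeta D+\tfrac18\beta^2)\big]\Big\}.
\end{align}
Under symmetrization the factors in the last integral become
\begin{align*}
(1+\beta'k)\zeta'D&\to-\tfrac12x^2y^2+\tfrac14kx^2yc(1-2y^2),\\
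(1+\beta'k)\zeta D&\to\tfrac12x^2y^2+\tfrac14kx^2yc,\\
(1+\beta'k)\beta^2&\to\tfrac14(x^2+y^2-2x^2y^2)+\tfrac12k\beta\beta'yc .
\end{align*}
Therefore
\begin{align}
\ip{B_\lambda}Y&=-\tfrac78\I[2A_1-A_2]+\tfrac7{384}(t_2-2t_1-2t_3)
+\tfrac1{384}\Delta^2(t_2-4t_1+3t_4+3t_5+6t_6)\nonumber\\
&=\tfrac{147}{256}\pi^2-\tfrac{175}{24}+\Delta^2\big(\tfrac{15}{512}\pi^2-\tfrac{25}{96}\big).
\end{align}

For one point source, let $\sum'$ denote the displayed term plus its image
under $X_1\leftrightarrow X_2$, $\Delta\to-\Delta$. Then
\begin{align}
\ip{K\bs\lambda\bs\lambda}{W\bs n\bs n}&=-\tfrac14\I_1H_2=\tfrac1{12},\\
\ip{K\bs\lambda\bs\lambda}{B_n}&=-\tfrac1{32}{\sum}'X_1\I_1\big[(14-2\Delta\zeta)J_2^0+G_2\big]
=-\tfrac1{96}(79-\Delta^2),\\
\ip Y{KN}&=-{\sum}'X_1\I_1\big[2H_1-H_2+\tfrac1{12}\xi x^2G_3\big]=\tfrac7{12}-\tfrac16\nu,\\
\ip YZ&=-{\sum}'X_1^2\I_1\big[\tfrac18x^2G_3+X_1(\tfrac18G_2-\tfrac3{16}G_3)\big]=-\tfrac18\nu,\\
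\ip{B_\lambda}{KN}&=\tfrac14{\sum}'X_1\I_1\big[(\tfrac72+\Delta\zeta)(2J_1^0-J_2^0)
-\tfrac1{12}\Delta\beta^2x^2J_3^2\big]=\tfrac{49}{24}+\tfrac1{12}\Delta^2,\\
\ip{B_\lambda}Z&=\tfrac14{\sum}'X_1^2\I_1\big[(\tfrac72+\Delta\zeta)x^2(\tfrac18J_2^2-\tfrac1{16}J_3^2)
+\Delta\beta^2(\tfrac18J_2^2-\tfrac3{16}J_3^2)\big]=\tfrac14-\tfrac9{16}\nu .
\end{align}

For two point sources the self terms vanish. The cross terms have $D^2=1$ and
total weight $2\nu$. Using $\frac4\pi\int S_m\dd k=2$ and
$\frac4\pi{\rm Pf}\int S_m\dd k/k^2=-1/(m+1)$, we get
\begin{equation}
\ip{K\bs\lambda\bs\lambda}{K\bs\lambda\bs\lambda}=-\tfrac58\nu,\quad
\ip{KN}{KN}=-\tfrac43\nu,\quad \ip{KN}Z=\tfrac18\nu,\quad \ip ZZ=-\tfrac18\nu^2 .
\end{equation}
At fixed $L$, the kinetic, mixed and potential parts of $\ip TT$ scale as
$R^{-3}$, $R^{-2}$ and $R^{-1}$. Hence
\begin{equation}
\partial_R\ip TT=-3\ip{K\bs\lambda\bs\lambda}{K\bs\lambda\bs\lambda}
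+4\ip{K\bs\lambda\bs\lambda}{W\bs n\bs n}-\ip{W\bs n\bs n}{W\bs n\bs n}.
\end{equation}
Together with (\ref{eq:sources}), these values give (\ref{eq:five}).

\subsection{Checks}

All terms with $\ln2$ cancel in each product. In addition, the shift
(\ref{eq:gamma}) was computed independently in Ref.~\cite{DJS00}, Eq.~(2.23),
and can be rebuilt from our products. On a circular orbit, $\gamma$ alone gives
\begin{align}
\frac{\delta R}R&=-\nu u^3\ip{T_\varphi+B_\lambda}{KN}=-\nu u^3\,\frac{65+23\nu}{24},\\
\frac{\delta L}L&=\nu u^3\ip{T_\varphi+B_\lambda}{T_\varphi}
=\nu u^3\Big[\frac{305\pi^2}{512}-\frac{1061}{96}
+\Big(\frac{15\pi^2}{128}-\frac{55}{16}\Big)\nu-\frac{\nu^2}8\Big].
\end{align}
Both agree exactly with the published shift. This also confirms that our
standard variables are those of the usual 3PN Hamiltonian.

The source $B_n$ is tested by radial motion. There the coefficient of $v^2$ in
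the shift $\delta R$ due to $\gamma$ is
\begin{equation}
-2\nu\,\ip{-\partial_R(W/R)\,\bs n\bs n-2K\bs n\bs n+B_n}{K\bs n\bs n}
=-2\nu\Big[-\frac{1-2\nu}{12}+\frac{2\nu}3+\frac{79-\Delta^2}{48}\Big]
=-\frac{\nu(37+22\nu)}{12},
\end{equation}
again in agreement with \cite{DJS00}. Finally, $\I G_2=2$ reproduces the known
contribution $-m_1^2m_2^2/(2R^3)$ of the TT field to the static 2PN
Hamiltonian.

\end{document}
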